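\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Size of Diagonal Adaptive Non-local Observables on Quantum Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diagonal Adaptive Non-local Observables (DANO) replace the $4^k$ parameters of a trainable $k$-qubit observable (ANO) by $2^k$ eigenvalues and a circuit. DANO is known to be dense in ANO, but that guarantee moves the cost into the circuit, which needs about $4^k$ gates.

We prove that the reduction to $2^k$ holds with the circuit included, when error is measured on the model output. For every data distribution, an ancilla-free DANO with $O(2^k/\eps^2)$ gates reproduces any ANO of unit norm to root-mean-square error $\eps$. For the usual angle encoding, $O(2^k k\log k/\eps^2)$ gates give error $\eps$ on all inputs at once. With ancillas, the optimal total number of gates and eigenvalues is $\Theta(2^k/(k\eps^2))$. With an untrained circuit, the optimal number of eigenvalues is $\Theta(2^k/\eps^2)$. The saving is paid for in shots: if the second moment of one shot is limited to $S$, the optimal size is $2^k/\eps^2+4^k/S$ up to a factor $O(k)$.
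\end{abstract}

\begin{IEEEkeywords}
Variational Quantum Algorithms, Quantum Machine Learning, Non-local observables, Circuit complexity.
\end{IEEEkeywords}

\section{Introduction}

The number of gates in a single run is among the tightest constraints on present quantum processors. Variational quantum algorithms work within it by training a short circuit with a classical optimizer~\cite{cerezo}. In machine learning, the prediction of such a model is an expectation value, so its range of functions depends on the observable as well as on the circuit.

Adaptive Non-local Observables (ANO)~\cite{ano} train the observable itself, at a cost of $4^k$ parameters on $k$ qubits. Tseng, Li, Lin and Chen~\cite{dano} proposed Diagonal ANO (DANO), which trains a circuit and $2^k$ eigenvalues. Their theorem states that DANO over a universal gate set is dense in ANO. The same decomposition was later used to study training dynamics~\cite{polar}.

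The density theorem compiles the full eigenbasis of the target. With efficient synthesis~\cite{sbm,kuperberg}, this takes $4^k$ gates times a polylogarithmic factor. Counting arguments in the style of~\cite{knill} show that $\Omega(4^k/k)$ is unavoidable in spectral norm. Likewise, a fixed measurement needs $4^k$ outcomes to reproduce all observables exactly~\cite{qelm}. These results leave open whether DANO can match ANO with a model that is smaller as a whole.

The closest earlier result is due to Gosset and Smolin~\cite{gs}, who compress quantum states by random projections. Read from the side of the observable, their estimator uses $O(2^k/\eps^2)$ matrix entries and has variance at most $\eps^2$. The mean-square rate below is therefore implicit in their work as the size of a classical sketch. The same rate occurs as a sample complexity for learning measurements~\cite{chy}. Splitting a Hilbert space into random blocks is also a known device. One-dimensional blocks give classical shadows~\cite{hkp}, and larger blocks are used in distributed inner product estimation~\cite{as,ghyz}.

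This work uses random blocks to construct a \emph{scrambled DANO}, and determines how small a DANO can be. The construction needs no ancilla, is accurate on all encoded inputs simultaneously, and lets one circuit serve several non-commuting targets. We then prove lower bounds for arbitrary circuits, ancillas and eigenvalues. They match the upper bounds up to constants in two settings, and fix the trade-off between size and shot noise up to a factor $O(k)$ (Table~\ref{tab}). All results are analytical.

\begin{table*}[t]
\centering
\caption{Worst-case size (gates plus eigenvalues) needed to approximate an ANO of unit norm, for $2^{-k/2}\le\eps\le1/4$. The lower bound in the third row assumes $\eps\ge2^{-k/4}$.}
\label{tab}
\begin{tabular}{llll}
\toprule
\textbf{Model} & \textbf{Error} & \textbf{Upper bound} & \textbf{Lower bound}\\
\midrule
Full diagonalization~\cite{dano,sbm} & spectral norm & $O(4^k)$ & $\Omega(4^k/k)$\\
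\midrule
No ancillas & root mean square & $O(2^k/\eps^2)$ & $\Omega(2^k/(k\eps^2))$\\
No ancillas & all inputs of (\ref{E:enc}) & $O(2^kk\log k/\eps^2)$ & $\Omega(2^k/(k\eps^2))$\\
Ancillas & root mean square & $O(2^k/(k\eps^2))$ & $\Omega(2^k/(k\eps^2))$\\
Ancillas, untrained circuit & root mean square & $O(2^k/\eps^2)$ & $\Omega(2^k/\eps^2)$\\
Mean second moment at most $S$ & root mean square & $O(2^k/\eps^2+4^k/S)$ & $\Omega\big((2^k/\eps^2+4^k/S)/k\big)$\\
\bottomrule
\end{tabular}
\end{table*}

\section{Background}

Let $k\ge2$ and $K=2^k$, and let $\mathbb H(k)$ be the space of Hermitian operators on $k$ qubits. We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $|\cdot|$ for the Euclidean norm, and $\tau(A)=\tr(A)/K$. For a random variable $Y$, put $\|Y\|_p=(\E|Y|^p)^{1/p}$. A \emph{gate} is any unitary on at most two qubits. The letters $c$ and $C$ denote positive universal constants that may change between occurrences.

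\subsection{Adaptive Non-local Observables (ANO)}

Let $\rho(x)$ be the state of the $k$ measured qubits on input $x$. An ANO outputs $\tr(H\rho(x))$ for a trainable $H\in\mathbb H(k)$. We call $H$ a \emph{target} if $\|H\|\le1$. For other $H$, errors scale with $\|H\|$.

A data distribution induces a probability measure $\mu$ on states. The root-mean-square difference between two models is
\begin{equation}
\|H-H'\|_\mu:=\Big(\E_{\rho\sim\mu}\big[\tr((H-H')\rho)\big]^2\Big)^{1/2}.
\end{equation}

A \emph{$d$-rotation encoding} is a family $\rho(x)$, $x\in\mathbb R^d$, prepared by fixed gates and $d$ Pauli rotations with angles $x_1,\dots,x_d$, possibly followed by discarding qubits. Re-uploaded features and variational angles are covered by counting each rotation separately. The encoding of~\cite{dano}, restricted to one window, has $d=k$ and state vector
\begin{equation}\label{E:enc}
\textstyle\bigotimes_{l=1}^k R_y(x_l)\ket{+}.
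\end{equation}

\subsection{Diagonal Adaptive Non-local Observables (DANO)}

A DANO consists of a circuit $U$ of $L$ gates and a real diagonal observable $\Lambda$ with $D$ entries, acting on some of the qubits. Its \emph{size} is $N=L+D$. The model of~\cite{dano} has no ancillas and $D=K$. When ancillas are allowed, they start in $\ket0$. The DANO realizes
\begin{equation}
H'=\bra0U^\dagger\Lambda U\ket0\in\mathbb H(k),
\end{equation}
where the bra and ket act on the ancillas. The \emph{second moment} of one shot on input $\rho$ is
\begin{equation}\label{E:second}
\tr\big(\rho\bra0U^\dagger\Lambda^2U\ket0\big)\ \ge\ \tr(\rho H'^2),
\end{equation}
with equality when there are no ancillas. If its mean under $\mu$ is at most $S$, then averaging $S/\eps^2$ shots gives root-mean-square sampling error at most $\eps$.

\subsection{Random Unitaries and Polynomials}

We use three published facts.

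\textbf{(F1)} If $W$ is Haar distributed on $U(K)$, $g$ is a real Lipschitz function and $p\ge2$, then
\[
\|g-\E g\|_p\le C\sqrt{p/K}\,\big\||\nabla g|\big\|_p,
\]
with the gradient taken in the Frobenius metric. This is the moment inequality of~\cite{aida} applied to the logarithmic Sobolev inequality of~\cite{meckes}.

\textbf{(F2)} A \emph{local random circuit} applies independent Haar gates to uniformly chosen neighboring pairs on a line of $k$ qubits. If $W$ has $L$ such gates and $t\ge1$, then $\E[W^{\otimes t}\otimes\overline W^{\otimes t}]$ is within $\exp(-cL/(kt^{10}))$ of its Haar value in spectral norm~\cite[Thm.~5]{bhh}.

\textbf{(F3)} Any $q$ real polynomials of degree at most $\delta\ge1$ in $n\ge2$ variables realize at most $(50q\delta)^n$ sign vectors in $\{-,0,+\}^q$~\cite[Sec.~6.2]{matousek}.

\section{Scrambled Diagonal Adaptive Non-local Observables}

\subsection{Construction}

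Let $H_1,\dots,H_m$ be targets on the same $k$ qubits. Take $m$ and $b=2^\beta$ to be powers of two with $mb\le K$. The first $k-\beta$ qubits label $K/b$ blocks of dimension $b$, with projectors $\Pi_u=\ket u\!\bra u\otimes I_b$. Divide the labels into $m$ sets $\mathcal I_1,\dots,\mathcal I_m$ of equal size, and put
\begin{equation}\label{E:kappa}
\Phi_j(A)=\sum_{u\in\mathcal I_j}\Pi_uA\Pi_u,\quad
\kappa=\frac{Kb-1}{m(K^2-1)}\ge\frac b{2mK}.
\end{equation}
Write $H_j^\circ=H_j-\tau(H_j)I$, so that $\|H_j^\circ\|\le2$. For a unitary $W$, called the \emph{scrambler}, define
\begin{equation}\label{E:hat}
\widehat H_j=\tau(H_j)I+\kappa^{-1}\,W^\dagger\,\Phi_j(WH_j^\circ W^\dagger)\,W .
\end{equation}

The matrices $W\widehat H_jW^\dagger$ are block diagonal, and on each block at most one of them is not a scalar. One block-diagonal unitary $B$ therefore diagonalizes all of them:
\begin{equation}\label{E:dano}
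\widehat H_j=U^\dagger\Lambda_jU,\qquad U=BW .
\end{equation}

The unitary $B$ needs only $O(Kb)$ gates. Indeed, a cosine-sine decomposition of every block gives $B=B_1RB_2$, where $R$ is a uniformly controlled $R_y$ rotation and $B_1,B_2$ have blocks of dimension $b/2$. Recursion ends with $b-1$ such rotations and $b$ diagonal unitaries. Each takes $O(K)$ gates in a fixed layout~\cite{sbm}.

Although $\widehat H_j$ can be far from $H_j$ in spectral norm, the two are likely to agree on any state chosen independently of $W$.

\begin{lemma}\label{L:moments}
Let $p\ge2$ be even with $mp\le b$. Let $W$ be a local random circuit of $Ck^2p^{11}$ gates, with $C$ large enough. For every state $\rho$ and every $j$,
\begin{align}
\big\|\tr(\rho(\widehat H_j-H_j))\big\|_p&\le C\sqrt{mp/b},\label{E:m1}\\
\big\|\tr(\rho\widehat H_j^2)^{1/2}\big\|_p&\le C\sqrt{mK/b},\label{E:m2}\\
\big\|\,\|\Phi_j(W\rho W^\dagger)\|_F\big\|_p&\le C\sqrt{b/(mK)}.\label{E:m3}
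\end{align}
\end{lemma}

\begin{proof}
The $p$-th powers of the left sides are convex in $\rho$, so assume $\rho=\ket\psi\!\bra\psi$. Drop the index $j$. Set $A=WH^\circ W^\dagger$, $\phi=W\psi$, $\sigma=\ket\phi\!\bra\phi$, and
\[
F=\tr(\Phi(A)\sigma),\quad g_1=|\Phi(A)\phi|,\quad g_2=\|\Phi(\sigma)\|_F .
\]
In Steps 1--3, $W$ is Haar distributed.

\emph{Step 1: the mean.} Let $P=W^\dagger\Pi_uW$. The map $X\mapsto\E[PXP]$ commutes with unitary conjugation. By Schur's lemma it multiplies traceless matrices by a scalar $\kappa_1$. It multiplies $I$ by $b/K$, and its trace as a linear map is $(\tr P)^2=b^2$. Hence $(K^2-1)\kappa_1=b^2-b/K$. There are $K/(mb)$ labels in $\mathcal I$, and $\kappa_1K/(mb)=\kappa$. Thus $\E\widehat H=H$ and
\begin{equation}\label{E:centered}
\tr(\rho(\widehat H-H))=\kappa^{-1}(F-\E F).
\end{equation}

\emph{Step 2: the sizes of $g_1$ and $g_2$.} Since $\phi$ is uniform on the sphere, $q_u=|\Pi_u\phi|^2$ satisfies
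\[
\E q_u^2=\frac{b(b+1)}{K(K+1)}\le\frac{2b^2}{K^2}.
\]
Therefore $\E g_2^2=\sum_{u\in\mathcal I}\E q_u^2\le2b/(mK)$.

For a fixed unit vector $v$, the function $W\mapsto\bra vA\ket v$ is $4$-Lipschitz with mean zero. By (F1), its $L^{4b}$ norm is at most $C\sqrt{b/K}$. The unit sphere of a block has a $1/4$-net of at most $9^{2b}$ points. The norm $a_u:=\|\Pi_uA\Pi_u\|$ is at most twice the maximum of $|\bra vA\ket v|$ over this net, so
\[
\|a_u\|_4\le\|a_u\|_{4b}\le2\,(9^{2b})^{1/(4b)}\,C\sqrt{b/K}=6C\sqrt{b/K}.
\]
Now $g_1^2\le\sum_{u\in\mathcal I}a_u^2q_u$, and Cauchy--Schwarz gives
\[
\E g_1^2\le\frac K{mb}\cdot C\,\frac bK\cdot\frac bK=\frac{Cb}{mK}.
\]
The map $\Phi$ contracts the spectral and Frobenius norms. So $g_1$ is $6$-Lipschitz and $g_2$ is $2$-Lipschitz in $W$. By (F1) and $p\le b/m$,
\begin{equation}\label{E:g}
\|g_i\|_p\le\E g_i+C\sqrt{p/K}\le C\sqrt{b/(mK)}
\end{equation}
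for $i=1,2$. This proves (\ref{E:m3}). It also proves (\ref{E:m2}), because $|\widehat H\psi|\le1+\kappa^{-1}g_1$.

\emph{Step 3: fluctuations.} For Hermitian $Y$, the derivative of $F$ along $e^{itY}W$ at $t=0$ is
\[
i\tr\big(Y[A,\Phi(\sigma)]\big)+i\tr\big(Y[\sigma,\Phi(A)]\big).
\]
Hence $|\nabla F|\le4g_2+2g_1$. By (F1) and (\ref{E:g}),
\[
\|F-\E F\|_p\le C\sqrt{p/K}\,\sqrt{b/(mK)} .
\]
With (\ref{E:centered}) and $\kappa^{-1}\le2mK/b$, this is (\ref{E:m1}).

\emph{Step 4: short circuits.} We transfer the moments as in~\cite{low}. The $p$-th power of each of the three random variables is a polynomial in the entries of $W$ and $\overline W$. Each monomial is an entry of $W^{\otimes t}\otimes\overline W^{\otimes t}$ for some $t\le2p$. The absolute values of the coefficients sum to at most $K^{Cp}$. This is because the expansion has $O(p)$ matrix indices, the entries of $\rho$ and $H^\circ$ are bounded by $2$, and $\kappa^{-1}\le K$.

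By (F2), $Ck^2p^{11}$ gates bring each $p$-th moment within $K^{-p}$ of its Haar value. Each $L^p$ norm then grows by at most $1/K$, which is absorbed in the stated bounds.
\end{proof}

\begin{theorem}\label{T:main}
Let $p\ge2$ be even and $mp\le b\le K/m$. With $W$ as in Lemma~\ref{L:moments}, the ancilla-free circuit $U$ in (\ref{E:dano}) has $O(Kb+k^2p^{11})$ gates, and the following hold.

\emph{(a)} For each $\mu$, with probability at least $1-2me^{-p}$, all $j$ satisfy
\[
\|\widehat H_j-H_j\|_\mu\le C\sqrt{\frac{mp}b},\qquad
\E_\mu\tr(\rho\widehat H_j^2)\le\frac{CmK}b .
\]

\emph{(b)} For each $d$-rotation encoding, with probability at least $1-2m(5\sqrt d)^de^{-p}$, all $j$ satisfy
\[
\sup_{x\in\mathbb R^d}\big|\tr((\widehat H_j-H_j)\rho(x))\big|\le C\sqrt{\frac{mp}b}
\]
and $\sup_x\tr(\rho(x)\widehat H_j^2)\le CmK/b$.
\end{theorem}

\begin{proof}
The gate count is that of $B$ plus that of $W$. We use Markov's inequality in the form $\Pr[|Y|>e\|Y\|_p]\le e^{-p}$.

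For (a), Jensen's inequality shows that the bounds (\ref{E:m1}) and (\ref{E:m2}) also hold for $\|\widehat H_j-H_j\|_\mu$ and $(\E_\mu\tr(\rho\widehat H_j^2))^{1/2}$. Take a union bound over these $2m$ variables.

For (b), let $A$ be Hermitian and $f(x)=\tr(A\rho(x))$. In each coordinate, $f$ has the form $\alpha+\gamma\cos(x_l-\vartheta)$. Among $g=\lceil\pi\sqrt d\rceil\le5\sqrt d$ equally spaced angles, one is within $\pi/g$ of a maximizer of $|f|$ in that coordinate. There $|f|\ge(|\alpha|+|\gamma|)\cos(\pi/g)$. Moving the coordinates to the grid one at a time gives
\[
\max_{\rm grid}|f|\ge\cos^d(\pi/g)\sup|f|\ge\tfrac12\sup|f|,
\]
since $\cos^d(\pi/g)\ge1-d\pi^2/(2g^2)$. Apply this to $A=\widehat H_j-H_j$ and $A=\widehat H_j^2$. Lemma~\ref{L:moments} and a union bound over $2mg^d$ variables finish the proof.
\end{proof}

Choosing $b$ gives a quantitative counterpart of the density theorem of~\cite{dano}.

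\begin{corollary}\label{C:main}
Let $H$ be a target and $0<\eps\le1$.

\emph{(a)} For every $\mu$ and $S\in[1,\infty]$, an ancilla-free DANO with $O(K/\eps^2+K^2/S)$ gates has $\|H'-H\|_\mu\le\eps$ and mean second moment at most $S$.

\emph{(b)} For every $d$-rotation encoding, an ancilla-free DANO with $O(Kd\log(2d)/\eps^2)+\mathrm{poly}(k,d)$ gates has error at most $\eps$ on all inputs.

\emph{(c)} Let $G=G^{-1}$ be a finite set generating a dense subgroup of $SU(4)$. The error bounds in (a) and (b) hold with gates from $G$, if the gate count $L$ is multiplied by $O_G(\log^{1.441}(KL/\eps))$.
\end{corollary}

\begin{proof}
Take $m=1$. For (a), let $p=2$ and let $b$ be the least power of two above $C\max(\eps^{-2},K/S)$. For (b), let $p$ be the least even integer above $2+d\ln(5\sqrt d)$, and $b$ the least power of two above $Cp/\eps^2$. If $b\le K$, Theorem~\ref{T:main} succeeds with probability at least $1-2e^{-2}>0.7$. If $b>K$, diagonalize $H$ exactly with $O(K^2)=O(Kb)$ gates.

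For (c), start from error $\eps/2$ and note that $\|\Lambda\|\le3K$. By~\cite{kuperberg}, each gate has an $\eta$-approximation over $G$, up to phase, of length $O_G(\log^{1.441}(1/\eta))$. With $\eta=\eps/(12KL)$, the operator $U^\dagger\Lambda U$ moves by at most $2\|\Lambda\|L\eta\le\eps/2$.
\end{proof}

For the encoding (\ref{E:enc}), part (b) gives $O(2^kk\log k/\eps^2)$ gates. Padding each gate of $W$ with identities to a sweep over all neighboring pairs makes the layout independent of $H$. A single ansatz of this size is therefore $\eps$-dense, in the uniform norm, among the output functions of all targets.

The case $m>1$ has no analogue in spectral norm. Observables that share $U$ commute. If two commuting operators are within $\eps$ of the Pauli operators $X$ and $Z$ on one qubit, then $2=\|[X,Z]\|\le4\eps+2\eps^2$, so $\eps\ge\sqrt2-1$ at any circuit depth. By Theorem~\ref{T:main}, the outputs of $m$ arbitrary targets are nevertheless reproduced with $O(mpK/\eps^2+k^2p^{11})$ gates whenever $m^2p\le c\eps^2K$.

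\subsection{Scrambled DANO with Ancillas}

Ancillas can be used either to remove all circuit training or to save a further factor $k$.

\begin{theorem}\label{T:anc}
Let $K^{-1/2}\le\eps\le1$.

\emph{(a)} There is a random circuit with $O(k^2)$ gates and at most $2\log_2(1/\eps)+O(1)$ ancillas, drawn independently of $H$ and $\mu$, with the following property. For every target $H$, one can choose $D=O(K/\eps^2)$ eigenvalues, as a function of the circuit, so that $\E\|H'-H\|_\mu^2\le\eps^2$ for every $\mu$.

\emph{(b)} For every target $H$ and every $\mu$, a DANO of size $O(K/(k\eps^2))$ has $\|H'-H\|_\mu\le\eps$.
\end{theorem}

\begin{proof}
Take $m=1$ and $p=2$. Let $b$ be the smaller of $K$ and the least power of two above $C/\eps^2$. Then $\eps^2b\ge1$. Also $\E\|\widehat H-H\|_\mu^2\le\eps^2/8$, by (\ref{E:m1}) if $b<K$ and because $\widehat H=H$ if $b=K$.

(a) After $W$, measure the label qubits in the computational basis. Measure each of the other $\beta$ qubits with the tetrahedral POVM, whose four rank-one elements form a basis of $\mathbb H(1)$. This takes one ancilla and one gate per qubit. The $Kb$ elements of the joint POVM span the block-diagonal Hermitian matrices. Suitable eigenvalues therefore realize $\widehat H$ exactly.

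(b) \emph{Rounding.} Put $r=k+\beta$. The $2^r=Kb$ Pauli strings $P_y$ in $\{I,Z\}^{k-\beta}\times\{I,X,Y,Z\}^\beta$ span the block-diagonal matrices. Write $W\widehat HW^\dagger=\sum_yh_yP_y$. By (\ref{E:m2}) with $\rho=I/K$,
\[
\textstyle\E\sum_yh_y^2=\E\,\tau(\widehat H^2)\le CK/b .
\]
Let $\Delta=c\eps/\sqrt b$. Round each $h_y/\Delta$ to an adjacent integer $z_y$, independently and without bias. With $\sigma=W\rho W^\dagger$, this adds to the mean-square error at most
\[
\textstyle\Delta^2\,\E\sum_y\tr(P_y\sigma)^2=\Delta^2K\,\E\|\Phi_1(\sigma)\|_F^2\le\eps^2/8,
\]
by (\ref{E:m3}) and for small $c$. Moreover,
\[
\textstyle\E\,2^{-r}\sum_yz_y^2\le2+C/(\Delta b)^2=O(1).
\]
By Markov's inequality, we can fix $W$ and $z$ with error at most $\eps$ and $\sum_yz_y^2\le C2^r$. In particular, $\sum_y|z_y|\le C2^r$ and $|z_y|\le C2^{r/2}$.

\emph{Circuit.} Apply $W$ and prepare $r$ ancillas in a uniform superposition over $y$. A Hadamard test of $P_y$, controlled on $y$, takes $O(k)$ gates. It yields a bit $a$ with $\E[(-1)^a\mid y]=\tr(P_y\sigma)$. Compute $z_y$ into $r/2+O(1)$ further qubits, and assign the eigenvalue $2^r\Delta z(-1)^a$ to the outcome $(z,a)$. This realizes the rounded observable with $D=O(2^{r/2})$. It remains to compute $y\mapsto z_y$ with $O(2^r/r)$ gates, for which we adapt Lupanov's method~\cite{lupanov}.

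\emph{Table lookup.} We may assume $r\ge6$. Choose a power of two $\ell\in(r/12,r/6]$ and cut the table $z$ into $2^r/\ell$ rows of length $\ell$. Split each row into \emph{pieces} in $\mathbb Z^\ell$ with disjoint supports. An entry with $|z_y|>\ell/2$ is a piece by itself. The other entries are collected greedily, and a piece is closed once its $1$-norm exceeds $\ell/2$.

All but one piece per row have $1$-norm above $\ell/2$, so there are $O(2^r/\ell)$ pieces in total. Each piece has a single nonzero entry or has $1$-norm at most $\ell$. The number of \emph{distinct} pieces is thus at most $O(\ell2^{r/2})+2^\ell\binom{2\ell}{\ell}=O(r2^{r/2})$.

Compute the indicators of all rows from $y$ with $O(2^r/\ell)$ Boolean gates. For each distinct piece, take the OR of the indicators of the rows that contain it. This costs $O(2^r/\ell)$ gates in total. With $\mathrm{poly}(r)$ gates per distinct piece, select its entry at the queried position and mask it by that OR. At most one masked entry is nonzero, so their bitwise OR is $z_y$.

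The total is $O(2^r/r)$ Boolean gates. Each needs $O(1)$ quantum gates and one fresh ancilla. The size is $O(2^r/r+k^2)=O(K/(k\eps^2))$.
\end{proof}

In part (a), the output is linear in the trainable parameters, so least-squares training is a convex problem.

\section{Lower Bounds}

The bounds in this section allow any gate layout, any number of ancillas, and eigenvalues of any magnitude.

\subsection{Setup}

Let $\mathcal P$ be a set of $M$ Pauli strings, and put $v(H)=(\tau(PH))_{P\in\mathcal P}$. Then $|v(H)|^2\le\tau(H^2)\le\|H\|^2$. For uniform $s\in\{\pm1\}^{\mathcal P}$, define
\[
\textstyle A_s=\sum_{P\in\mathcal P}s_PP,\qquad H_s=\operatorname{sign}(A_s).
\]
Each $H_s$ is a target. We have $\tau(A_s^2)=M$. We also have $\E\,\tau(A_s^4)\le3M^2$, because only terms with paired signs survive. H\"older's inequality gives $M\le(\E\,\tau|A_s|)^{2/3}(3M^2)^{1/3}$, so
\begin{equation}\label{E:khin}
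\E\langle s,v(H_s)\rangle=\E\,\tau|A_s|\ge\sqrt{M/3}.
\end{equation}
This is the usual fourth-moment proof of Khintchine's inequality. A small model cannot correlate as strongly with $s$. For a family $\mathcal M\subset\mathbb H(k)$ closed under real scaling, define
\[
\mathcal R(\mathcal M)=\E\sup\big\{\langle s,v(H')\rangle:H'\in\mathcal M,\ |v(H')|\le1\big\}.
\]

\begin{lemma}\label{L:rad}
\emph{(a)} If $\mathcal M$ is the set of observables realized by DANOs of size at most $N\le K^2$, then $\mathcal R(\mathcal M)\le C\sqrt{kN}$.

\emph{(b)} If $\mathcal M$ is a union of $J$ subspaces of dimension at most $D$, then $\mathcal R(\mathcal M)\le C\sqrt{D+\ln J}$.
\end{lemma}

\begin{proof}
For $n$ vectors $w_i$ in the unit ball, the sub-Gaussian maximal inequality gives $\E\max_i\langle s,w_i\rangle\le\sqrt{2\ln n}$.

(a) An ancilla that no gate touches can be deleted. After padding with identities, we may assume $N$ gates on $k+2N$ qubits. The gate positions and the measured qubits can be chosen in at most $(k+2N)^{2N}2^{k+2N}\le e^{CkN}$ ways.

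Fix such a choice. Each coordinate of $v(H')$ is a polynomial of degree at most $2N+1$ in at most $33N$ real variables, namely the gate entries and the eigenvalues. Compare each coordinate with the thresholds $i/M$, for integers $|i|\le M$. This gives at most $3K^4$ polynomials, and by (F3) they have at most $e^{CkN}$ sign vectors.

Two points of the unit ball with the same sign vector differ by at most $1/M$ in each coordinate. Their inner products with $s$ thus differ by at most $1$. Choosing one representative for each layout and sign vector gives $\mathcal R(\mathcal M)\le1+C\sqrt{kN}$.

(b) In the image of each subspace under $v$, take a $1/2$-net of the unit ball with at most $5^D$ points. The supremum is at most twice the maximum over these $J5^D$ points.
\end{proof}

\subsection{Accuracy}

\begin{theorem}\label{T:acc}
For $K^{-1/2}\le\eps\le1/4$, there is a distribution $\mu$ with the following properties.

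\emph{(a)} If every target has a DANO of size at most $N$ with $\|H'-H\|_\mu\le\eps$, then $N\ge cK/(k\eps^2)$.

\emph{(b)} Let a circuit of any size be drawn independently of the target. If $D$ eigenvalues achieve $\E\|H'-H\|_\mu\le\eps$ for every target, then $D\ge cK/\eps^2$.

\emph{(c)} Let $G\subset SU(K)$ be finite. If every target is within $\eps$ in $\|\cdot\|_\mu$ of some $U^\dagger\Lambda U$, with $U$ a word of length at most $L$ over $G$, then $K+L\ln(1+|G|)\ge cK/\eps^2$.

If $\eps\ge K^{-1/4}$, then $\mu$ can be supported on the states (\ref{E:enc}).
\end{theorem}

\begin{proof}
Put $T=\lfloor1/(16\eps^2)\rfloor\ge1/(32\eps^2)$. We first find $T$ sets, each of $K$ commuting Pauli strings, whose union $\mathcal P$ has $M\ge TK/4$ elements. There are $K+1$ such sets that pairwise share only the identity~\cite{mub}. Since $T\le K$, any $T$ of them will do.

If $\eps\ge K^{-1/4}$, then $T\le\sqrt K$ and we choose differently. Draw $T$ independent uniform words $\omega\in\{X,Z\}^k$, and associate with each the set $\prod_l\{I,\omega_l\}$. A string in $\{I,X,Z\}^k$ of weight $w\ge k/2$ lies in the union with probability $1-(1-2^{-w})^T\ge T2^{-w}/2$. Hence
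\[
\E M\ge\sum_{w\ge k/2}\binom kw2^w\cdot\frac{T2^{-w}}2\ge\frac{TK}4,
\]
and some choice has $M\ge TK/4$. The joint eigenvectors of these sets are of the form (\ref{E:enc}), with $x_l\in\{0,\pi,\pm\pi/2\}$.

Let $\mu$ pick one of the $T$ sets uniformly, and then one of its joint eigenvectors $e_1,\dots,e_K$ uniformly. The strings of a set form a $\tau$-orthonormal basis of the matrices diagonal in $(e_i)$. For Hermitian $A$, the average of $\bra{e_i}A\ket{e_i}^2$ is therefore the sum of $\tau(PA)^2$ over that set. Averaging over the sets gives
\begin{equation}\label{E:bessel}
|v(A)|\le\sqrt T\,\|A\|_\mu .
\end{equation}

Let $H_s'$ be the approximation of $H_s$ in the family $\mathcal M$ under consideration. Let $w_s$ be the orthogonal projection of $v(H_s)$ onto the span of $v(H_s')$. Then $w_s\in v(\mathcal M)$, $|w_s|\le1$ and $|v(H_s)-w_s|\le|v(H_s-H_s')|$. By (\ref{E:bessel}),
\[
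\langle s,v(H_s)\rangle\le\langle s,w_s\rangle+\sqrt{MT}\,\|H_s-H_s'\|_\mu .
\]
Take expectations, and use (\ref{E:khin}) and $\eps\sqrt T\le1/4$:
\begin{equation}\label{E:Rlow}
\mathcal R(\mathcal M)\ge\Big(\frac1{\sqrt3}-\frac14\Big)\sqrt M\ge\frac{c\sqrt K}\eps .
\end{equation}

Part (a) follows from Lemma~\ref{L:rad}(a), the case $N>K^2$ being immediate. In (b), each circuit gives one subspace of dimension at most $D$. The circuit is independent of $s$, so (\ref{E:Rlow}) holds on average over it, and Lemma~\ref{L:rad}(b) applies with $J=1$. In (c), use $D=K$ and $J\le(1+|G|)^L$.
\end{proof}

Together, Theorems~\ref{T:anc} and~\ref{T:acc} give the exact orders $\Theta(2^k/(k\eps^2))$ and $\Theta(2^k/\eps^2)$ in Table~\ref{tab}.

\subsection{Shot Noise}

The factor $\kappa^{-1}$ in (\ref{E:hat}) enlarges the spectrum, and with it the shot noise. In the worst case, every small DANO pays this price.

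\begin{theorem}\label{T:shots}
Let $S\ge1$. Suppose that for every target $H$ and every $\mu$, some DANO of size at most $N$ has $\|H'-H\|_\mu\le1/4$ and mean second moment at most $S$. Then
\[
N\,S\ge c\,4^k/k .
\]
\end{theorem}

\begin{proof}
Assume $N\le K^2$, since otherwise there is nothing to prove. Let $\mathcal P$ contain all $M=K^2$ strings. Let $\mu_s$ be uniform on an orthonormal eigenbasis $(e_i)$ of $A_s$, with eigenvalues $a_i$. Let $H_s'$ be the approximation for the pair $(H_s,\mu_s)$.

The mean state of $\mu_s$ is $I/K$, so (\ref{E:second}) gives $|v(H_s')|^2=\tau(H_s'^2)\le S$. By Cauchy--Schwarz,
\begin{align*}
\langle s,v(H_s-H_s')\rangle
&=\frac1K\sum_ia_i\bra{e_i}(H_s-H_s')\ket{e_i}\\
&\le\tau(A_s^2)^{1/2}\,\|H_s-H_s'\|_{\mu_s}\le K/4 .
\end{align*}
With (\ref{E:khin}) and Lemma~\ref{L:rad}(a), this yields
\[
\big(1/\sqrt3-1/4\big)K\le\E\langle s,v(H_s')\rangle\le C\sqrt{SkN}.\qedhere
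\]
\end{proof}

The proof uses the second moment only through $\tau(H'^2)\le S$. If $\|H'-H\|\le1/4$, this holds with $S=25/16$, which recovers the bound $\Omega(4^k/k)$ for the spectral norm.

Theorems~\ref{T:acc}(a) and~\ref{T:shots} show that Corollary~\ref{C:main}(a) is optimal up to a factor $O(k)$, for all $S\ge1$ and $K^{-1/2}\le\eps\le1/4$. Full diagonalization uses $O(4^k)$ gates and $O(\eps^{-2})$ shots. Scrambled DANO with $S=\eps^2K$ uses $O(2^k/\eps^2)$ gates and $O(2^k)$ shots. The gain is in circuit size and parameter count, while the total number of gates executed is of the same order.

\section{Conclusion}

We showed that DANO reproduces the outputs of ANO with about $2^k$ gates and eigenvalues in total, where the density argument of~\cite{dano} requires about $4^k$. No ancilla is needed, the guarantee can be made uniform over all encoded inputs, and one circuit can serve several non-commuting targets. With ancillas, the optimal size is $\Theta(2^k/(k\eps^2))$. With an untrained circuit, the optimal number of eigenvalues is $\Theta(2^k/\eps^2)$.

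The bounds are asymptotic, and their constants have not been optimized. They concern one $k$-qubit window at a time, so overlapping windows are measured in separate runs. The upper bounds use the circuits constructed here, and do not apply to the six-layer ansatz in the experiments of~\cite{dano}. A gap of $O(k)$ remains in the ancilla-free case and in the trade-off with shot noise, and a gap of $O(k^2\log k)$ remains for uniform approximation.

\end{document}
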